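# A converse of the Penrose singularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an asymptotically flat, nonexpanding, three-dimensional initial data set has a future null complete, globally hyperbolic development satisfying the strict null energy condition if and only if it contains no closed weakly trapped surface. The development can then be chosen future causally complete, with positive Ricci curvature in all causal directions, and static outside a thin layer. No symmetry or smallness is assumed. The equivalence holds in every higher dimension when trapped surfaces are understood in a barrier sense, and the construction also applies to data that expand in some directions. As an application we obtain a converse of the Gannon–Lee theorem.

**Contents.** 1 Introduction · 2 The geometry of trapped sets · 3 Static spacetimes and smooth gluing · 4 Singularity theorems and their converses

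## 1 Introduction

By Penrose's theorem [18], a spacetime is future null incomplete if it has a noncompact Cauchy hypersurface, satisfies the null energy condition, and contains a closed trapped surface. The assumptions on the spacetime have since been relaxed considerably. The theorem holds for $C^1$ metrics [10], in a synthetic form for continuous metrics [3], and for Finsler spacetimes [16]. Erös, Minguzzi, Ohanyan and Ohta [6] recently proved it for Finsler structures of low regularity, with and without weights. Thus, once a trapped surface has formed, neither this loss of differentiability nor a direction-dependent geometry can restore completeness.

These results leave open whether the trapped surface is the right hypothesis. Could some other feature of the initial data, such as strong curvature or rapid infall, force incompleteness under the same energy and causality conditions?

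Earlier work bears on this question only indirectly. Concentrated matter [20] and nontrivial topology [5] produce marginally trapped surfaces in the data or in a covering. The borderline case of Penrose's theorem is studied in [8]. Vacuum data without trapped surfaces can form them later [14], but this depends on the vacuum equations. Singularity-free solutions with symmetries are surveyed in [21]. We know of no general result that produces a complete spacetime from the absence of trapped surfaces. This article proves such a result.

**Definition 1.1** (Initial data and developments). An *initial data set* $(\Sigma,g,k)$ is a complete connected Riemannian manifold of dimension $n\ge3$ together with a symmetric 2-tensor $k$. It is *asymptotically flat* if, outside a compact set, $\Sigma$ is a finite nonempty union of exteriors of balls in $\mathbb R^n$ on which
$$g-\delta=o(1),\qquad \partial g=o(r^{-1}),\qquad \partial^2g=o(r^{-2}),\qquad k=o(r^{-1}).$$
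It is *nonexpanding* if the trace of $k$ over every tangent hyperplane is nonpositive.

A *development* is a smooth spacetime $(M,\mathbf g)$ in which $\Sigma$ is a spacelike Cauchy hypersurface with induced metric $g$ and second fundamental form $k$. It satisfies the *strict null* (resp. *strict strong*) *energy condition* if $\mathbf{Ric}(v,v)>0$ for all null (resp. all causal) vectors $v$ over $J^+(\Sigma)$.

As in the singularity theorems, no matter model is prescribed. Nonexpanding data include all time-symmetric data, as well as the collapsing dust balls of Example 4.3. A two-sided hypersurface of $\Sigma$ is *weakly trapped* if its two future null expansions satisfy $\theta^\pm\le0$.

**Theorem 1.2** (Converse of the Penrose theorem, version 1). *For an asymptotically flat, nonexpanding initial data set of dimension three, the following are equivalent:*

1. *$\Sigma$ contains no closed immersed weakly trapped surface.*
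2. *There is a future null complete development satisfying the strict null energy condition.*
3. *There is a future causally complete development satisfying the strict strong energy condition.*

To treat all dimensions we use a barrier formulation modeled on that of White [23]. For a smooth function $\phi$ with $d\phi\ne0$, let $H[\phi]$ and $\theta[\phi]$ be the mean curvature and the future null expansion of its level sets in the direction $\nabla\phi$. We say that $\phi$ *touches* a set $Z$ at $p\in Z$ if $\phi$ is defined near $p$, $d\phi(p)\neq0$, and $\phi|_Z$ has a local maximum at $p$.

**Definition 1.3** (Trapped sets). A nonempty compact set $Z\subseteq\Sigma$ is *trapped* if $\theta[\phi](p)\le0$ whenever $\phi$ touches $Z$ at $p$. It is *quasi-trapped* if $\min\{H[\phi](p),\theta[\phi](p)\}\le0$ whenever $\phi$ touches $Z$ at $p$.

For nonexpanding data we have $\theta\le H$, so the two notions coincide.

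**Theorem 1.4** (Converse of the Penrose theorem, version 2). *Let $(\Sigma,g,k)$ be any asymptotically flat initial data set.*

1. *If $\Sigma$ contains no quasi-trapped set, then there is a future causally complete development satisfying the strict strong energy condition. It agrees with a complete static spacetime outside an arbitrarily thin neighborhood of $\Sigma$.*
2. *If there is a future null complete development satisfying the strict null energy condition, then $\Sigma$ contains no trapped set.*

*In particular, for nonexpanding data, such developments exist if and only if there is no trapped set.*

**Theorem 1.5** (Time-symmetric case). *An asymptotically flat manifold $(\Sigma,g)$ has no trapped set for $k=0$ if and only if there is a smooth $N>0$ such that $-N^2dt^2+g$ is geodesically complete, has the $t$-slices as Cauchy hypersurfaces, and has positive Ricci curvature on all causal vectors. For $n=3$, this happens if and only if $\Sigma$ contains no closed immersed minimal surface. If $g$ has nonnegative scalar curvature, this spacetime also satisfies the weak energy condition.*

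**Theorem 1.6** (Converse of the Gannon–Lee theorem). *Let $X$ be a closed connected manifold of dimension $n\ge3$, $n\ne4$. Then $X\setminus\{\mathrm{pt}\}$ carries asymptotically flat data with a future null complete development satisfying the null energy condition if and only if $X$ is simply connected. The development can then be chosen as in Theorem 1.5. For $n=4$, such a development exists whenever $X$ has a handle decomposition without 1-handles.*

Our developments are smooth and Lorentzian, so they belong to all the regularity classes of [6, 10, 16]. For nonexpanding asymptotically flat data, the trapping hypothesis in those theorems therefore cannot be weakened beyond the marginal case.

The proof has three steps. First, the absence of quasi-trapped sets gives an exhaustion of $\Sigma$ by untrapped, mean convex hypersurfaces. Second, a lapse that grows rapidly along this exhaustion produces a static spacetime with positive causal Ricci curvature. A steeply tilted slice of this spacetime is isometric to $(\Sigma,g)$ and collapses faster than the given data. Third, a thin layer of matter accounts for the difference between the two rates of collapse.

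Several ingredients come from elsewhere. The dichotomy between minimal hypersurfaces and mean convex functions goes back to Gromov [11]; see also [22]. Our proof of the first step adapts the notion of the core due to Harvey and Lawson [12]. Realizing initial data as a graph in a static spacetime is the idea behind the generalized Jang equation of Bray and Khuri [2]. The third step is a Lorentzian form of Perelman's gluing [19]. Part 2 of Theorem 1.4 combines Penrose's argument with the light cone comparison of Galloway [7].

### 1.1 Notation and conventions

From now on all data are asymptotically flat, and $r$ is a smooth positive function on $\Sigma$ that equals $|x|$ far out in the ends. If $T$ is the future unit normal of $\Sigma$, then $k(X,Y)=\mathbf g(\nabla_XT,Y)$.

For a symmetric 2-tensor $A$ and a unit vector $e$, put
$$A^\perp(e):=\operatorname{tr}A-A(e,e),$$
the trace of $A$ over $e^\perp$. We write $A^\perp>0$ if this is positive for all unit $e$. Summing over an orthonormal basis then gives $\operatorname{tr}A>0$. For a 1-form $\omega$ we have $(\omega^2)^\perp(e)\ge0$, with equality exactly when $\omega$ vanishes on $e^\perp$. With $\nu=\nabla\phi/|\nabla\phi|$,
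$$H[\phi]=\frac{(\nabla^2\phi)^\perp(\nu)}{|\nabla\phi|},\qquad \theta[\phi]=H[\phi]+k^\perp(\nu).$$
For a hypersurface with unit normal $\nu$, we have $\theta^\pm=k^\perp(\nu)\pm H$.

We repeatedly use the following elementary fact.

**(C)** Let $f_1,f_2$ be continuous functions on a compact space, with $f_2\ge0$ and with $f_1>0$ on $\{f_2=0\}$. Then there is $c>0$ such that $f_1+\lambda f_2\ge c$ for all large $\lambda$.

Standard facts about causality and warped products can be found in [17].

### 1.2 Outlook

For data that expand somewhere, Theorem 1.4 leaves a gap between its necessary and its sufficient condition. Remark 4.6 shows that the necessary condition is not sufficient in general. Finding an exact criterion for such data remains open.

Our static spacetimes have curvature $O(r^{-2})$ and a lapse growing like $\sqrt r$, so they are not asymptotically flat as spacetimes. We also do not claim the dominant energy condition. Neither property is assumed in Penrose's theorem, and it would be interesting to know which new obstructions they create.

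## 2 The geometry of trapped sets

### 2.1 Trapped sets and trapped surfaces

**Example 2.1** (Weakly trapped hypersurfaces). The image of a closed immersed weakly trapped hypersurface $S$ is a trapped set. Indeed, suppose $\phi$ touches it at $p$. Then $\nu=\nabla\phi/|\nabla\phi|$ is normal to any sheet of $S$ through $p$, and
$$0\ge\Delta_S\phi=|\nabla\phi|\,(H[\phi]-H_S)$$
at $p$, where $H_S$ is computed with respect to $\nu$. So $\theta[\phi](p)$ is at most one of $\theta^\pm(p)$.

For the opposite direction we use results of Andersson and Metzger [1, Thms. 1.1–1.3 and §2]. Let $D$ be a compact connected three-dimensional data set with $\theta^+>0$ on $\partial D$. By a *domain* we mean a nonempty compact smooth domain in the interior of $D$, and $\theta^+$ refers to outward normals.

- **(AM1)** A domain with $\theta^+<0$ on its boundary lies in a domain with $\theta^+=0$ on its boundary.
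- **(AM2)** If there are domains with $\theta^+\le0$ on their boundaries, then the boundary of their union is a smooth stable surface with $\theta^+=0$. Its area, its second fundamental form, and the reciprocal of its distance to $\partial D$ are bounded in terms of $(D,g)$, $\|k\|_{C^1}$ and a positive lower bound for $\theta^+$ on $\partial D$.

**Proposition 2.2** (Trapped sets in dimension three). *If $n=3$ and $\Sigma$ contains a trapped set, then it contains a closed immersed two-sided surface with $\theta^+=0$. For nonexpanding data this surface is weakly trapped.*

*Proof.* Passing to the orientation cover, we may assume that $\Sigma$ is orientable. Let $Z$ be trapped. Choose $D=\{r\le R\}$ so large that it is connected, contains the closed 1-neighborhood of $Z$ in its interior, and has $\theta^+>0$ on its boundary. Let $\delta_0<1$ be positive and smaller than the injectivity radius on $D$.

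We claim that there is $C>0$ with the following property. If a domain $\Omega$ contains $Z$ in its interior and $s:=\operatorname{dist}(Z,\partial\Omega)\le\delta_0$, then
$$\min_{\partial\Omega}\theta^+\le Cs.\tag{2.1}$$

Let $\gamma$ be a geodesic of length $s$ from $q\in\partial\Omega$ to $p\in Z$. Given $\eta>0$, bend a small piece of $\partial\Omega$ around $q$ outwards, fixing $q$ and its tangent plane, so that its second fundamental form at $q$ decreases by $\eta g$. Call the result $S'$.

Since $\gamma$ minimizes, the index form of $\partial\Omega$ is nonnegative on normal fields $V$ along $\gamma$ that vanish at $p$. The index form of $S'$ exceeds it by $\eta|V(q)|^2$, and $p$ is not conjugate to $q$. Hence $S'$ has no focal point along $\gamma$, including at $p$. The normal exponential map of $S'$ therefore defines a smooth distance parameter $\rho$ near $\gamma$.

Every curve from $S'$ to $Z$ meets $\partial\Omega$, so $\rho\ge s$ on $Z$ near $p$. Thus $-\rho$ touches $Z$ at $p$, and $\theta[-\rho](p)\le0$. Along $\gamma$, the Riccati equation gives
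$$\frac{d}{d\rho}H[-\rho]=|\nabla^2\rho|^2+\operatorname{Ric}(\dot\gamma,\dot\gamma),$$
while the derivative of $k^\perp(\dot\gamma)$ is bounded in terms of $\nabla k$. It follows that $\theta^+(q)-2\eta-Cs\le0$, where $C$ depends only on the data on $D$. Letting $\eta\to0$ proves (2.1).

Now let $\delta\le\delta_0$ be small and set $\varepsilon=2C\delta$. Let $Z_\delta$ be the open $\delta$-neighborhood of $Z$. Choose a domain $\Omega_0\subset Z_\delta$ containing $Z$ in its interior. Choose a smooth $\psi\ge0$ supported in $Z_\delta$ with $\psi>\theta^+$ on $\partial\Omega_0$. Applying (AM1) to $k-\frac12(\varepsilon+\psi)g$ gives a domain $\Omega\supseteq\Omega_0$ with $\theta^+=\varepsilon+\psi\ge2C\delta$ on $\partial\Omega$.

By (2.1), $\partial\Omega$ has distance greater than $\delta$ from $Z$. Hence $\psi$ vanishes on $\partial\Omega$, and $\theta^+=\varepsilon$ there.

Applying (AM2) to $k-\frac\varepsilon2g$, we obtain closed surfaces with $\theta^+=\varepsilon$ whose areas and second fundamental forms are bounded independently of $\varepsilon$. Choose one component of each. As $\varepsilon\to0$, a subsequence converges as immersions in $C^{1,\alpha}$, and then smoothly by elliptic regularity. The limit is closed and has $\theta^+=0$. For nonexpanding data it also has $\theta^-=2k^\perp(\nu)\le0$. ∎

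### 2.2 Untrapped exhaustions

**Definition 2.3** (Untrapped exhaustions). An *untrapped exhaustion* is a smooth function $u:\Sigma\to\mathbb R$, equal to $r$ outside a compact set, such that

- **(E1)** $H[u]>0$ and $\theta[u]>0$ wherever $du\ne0$;
- **(E2)** $(\nabla^2u)^\perp>0$ wherever $du=0$.

**Proposition 2.4** (Existence of untrapped exhaustions). *If $\Sigma$ contains no quasi-trapped set, then it admits an untrapped exhaustion.*

*Proof.* Put $b(e):=\max\{0,-k^\perp(e)\}$, so that (E1) reads $H[u]>b(\nu)$. For a smooth function $v$, define a continuous function on the unit tangent bundle by
$$Q_v(e):=(\nabla^2v)^\perp(e)-b(e)|\nabla v|.$$
Since $b\ge0$, we have, for any smooth $\chi$ with $\chi'\ge0$,
$$Q_{v+w}\ge Q_v+Q_w,\qquad Q_{\chi(v)}=\chi'(v)Q_v+\chi''(v)(dv^2)^\perp.\tag{2.2}$$
Call $v$ *strict* at $p$ if $Q_v(e)>0$ for all unit $e\in T_p\Sigma$. This is an open condition on $p$.

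Let $\mathcal C$ be the convex cone of smooth functions on $\Sigma$ with $Q_v\ge0$ everywhere. Let $Z$ be the closed set of points at which no element of $\mathcal C$ is strict. Taking finite sums, we see that
$$\text{on every compact subset of }\Sigma\setminus Z,\text{ some element of }\mathcal C\text{ is strict.}\tag{2.3}$$

We have $\nabla^2r^2=2g+o(1)$ and $b|\nabla r^2|=o(1)$, so $r^2$ is strict on $\{r\ge R_0\}$ for some $R_0$. Choose a convex $\chi$ that vanishes on $(-\infty,R_0^2]$ and has positive derivative on $(R_0^2,\infty)$. By (2.2), the function $v_\infty:=\chi(r^2)$ lies in $\mathcal C$ and is strict on $\{r>R_0\}$. In particular $Z$ is compact.

We claim that $Z$ is empty. If not, then by hypothesis $Z$ is not quasi-trapped. So some $\phi$ touches $Z$ at a point $p$ with $H[\phi](p)>b(\nu)$. We may assume $\phi(p)=0$. By (2.2) and (C), the function $e^{\lambda\phi}$ is strict at $p$ for large $\lambda$. Hence
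$$\phi_1:=e^{\lambda\phi}-1-\operatorname{dist}(p,\cdot)^4$$
is strict on a small closed ball $B$ around $p$. It vanishes at $p$ and is negative on $(Z\cap B)\setminus\{p\}$.

Let $B'$ be the concentric open ball of half the radius. Choose $\delta>0$ with $\phi_1<-\delta$ on $Z\cap(B\setminus B')$. Let $\chi_1$ be convex and nondecreasing, vanishing on $(-\infty,-\delta]$, with $\chi_1'(0)>0$. Let $\xi$ be a cutoff function supported in the interior of $B$ and equal to $1$ on $B'$.

The function $w:=\xi\,\chi_1(\phi_1)$ is strict at $p$. It satisfies $Q_w\ge0$ outside the compact set $(B\setminus B')\cap\{\phi_1\ge-\delta\}$, which is disjoint from $Z$. By (2.3), some $v\in\mathcal C$ is strict on this set. For large $C$, the function $w+Cv$ then lies in $\mathcal C$ and is strict at $p$. This contradicts $p\in Z$ and proves the claim.

Using (2.3) again, choose $v\in\mathcal C$ strict on $\{r\le R_0+2\}$. Take a cutoff $\xi$ that equals $1$ on $\{r\le R_0+1\}$ and is supported in $\{r\le R_0+2\}$. For large $C$, the function $\xi v+Cv_\infty$ is strict everywhere, so it satisfies (E1) and (E2). Both conditions are preserved under composition with a function of positive derivative. A suitable such composition equals $r$ outside a compact set. ∎

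## 3 Static spacetimes and smooth gluing

### 3.1 Construction of static spacetimes

Let $u$ be an untrapped exhaustion and let $F\ge0$ be a constant. Set
$$\hat g:=g+F^2du^2,\qquad W:=\sqrt{1+F^2|\nabla u|^2}.$$
The metric $\hat g$ is complete. Hats denote quantities computed with $\hat g$. The Christoffel symbols of $\hat g$ and $g$ differ by $F^2W^{-2}\,\nabla u\otimes\nabla^2u$, which gives
$$\hat\nabla^2u=W^{-2}\nabla^2u,\qquad |du|_{\hat g}=W^{-1}|\nabla u|.\tag{3.1}$$

**Proposition 3.1** (Static spacetimes with positive Ricci curvature). *For every sufficiently large $R$ there is $\lambda_0$ with the following property. For each $\lambda\ge\lambda_0$ there is a lapse $N=\Phi(u)>0$, with $\Phi'>0$ and $N=e^{\lambda u}$ on $\{u\le R\}$, such that the metric*
$$\hat{\mathbf g}:=-N^2dt^2+\hat g\quad\text{on }\mathbb R\times\Sigma$$
*is geodesically complete and has positive Ricci curvature on all causal vectors. Moreover, the optical metric $N^{-2}\hat g$ is complete.*

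*Proof.* Every causal vector is a multiple of $v=N^{-1}\partial_t+\sigma e$, where $e$ is a $\hat g$-unit vector and $0\le\sigma\le1$. The curvature formulas for static metrics give
$$\widehat{\mathbf{Ric}}(v,v)=(1-\sigma^2)\frac{\hat\Delta N}{N}+\sigma^2\Bigl(\widehat{\operatorname{Ric}}(e,e)+\frac{(\hat\nabla^2N)^{\hat\perp}(e)}{N}\Bigr).$$
For positivity it therefore suffices to arrange
$$(\hat\nabla^2N)^{\hat\perp}(e)>N\max\{0,-\widehat{\operatorname{Ric}}(e,e)\}\quad\text{for all unit }e,\tag{3.2}$$
since this also implies $\hat\Delta N>0$.

*The ends.* In each end, $\hat g$ is asymptotic, with two scale-invariant derivatives, to the cone
$$\delta+F^2dr^2=d\rho^2+\frac{\rho^2}{1+F^2}\,g_{S^{n-1}},\qquad \rho=\sqrt{1+F^2}\,r.$$
This cone has nonnegative Ricci curvature. On it, the Hessian of $\sqrt\rho$ has the radial eigenvalue $-\frac14\rho^{-3/2}$, and its other eigenvalues equal $\frac12\rho^{-3/2}$. Since $n\ge3$, any $n-1$ of these eigenvalues have sum at least $\frac14\rho^{-3/2}$.

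Put $y:=\sqrt r$. Then there is $c>0$ such that, for all large $R$, we have $u=r$ and
$$(\hat\nabla^2y)^{\hat\perp}\ge c\,y^{-3},\qquad \widehat{\operatorname{Ric}}\ge-\tfrac c2\,y^{-4}\hat g\qquad\text{on }\{u\ge R\}.$$
Fix such an $R$. Suppose that $N=\Psi(y)$ on this set, where
$$\Psi>0,\qquad\Psi''\ge0,\qquad y\Psi'\ge\Psi.\tag{3.3}$$
Then $(\hat\nabla^2N)^{\hat\perp}\ge c\,\Psi'y^{-3}\ge c\,Ny^{-4}$, so (3.2) holds on $\{u\ge R\}$.

*The compact part.* For $N=e^{\lambda u}$, equation (3.1) gives
$$N^{-1}(\hat\nabla^2N)^{\hat\perp}(e)=\lambda\Bigl[W^{-2}(\nabla^2u)^{\hat\perp}(e)+\lambda\,(du^2)^{\hat\perp}(e)\Bigr].$$
The term $(du^2)^{\hat\perp}(e)$ vanishes in exactly two cases.

- If $du=0$, then $\hat g=g$ at that point, and the first term in the bracket is positive by (E2).
- If $du\ne0$ and the $\hat g$-orthogonal complement of $e$ is $\ker du$, then $\hat g=g$ on this hyperplane. The first term equals $W^{-2}|\nabla u|H[u]$, which is positive by (E1).

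By (C), the bracket is bounded below on $\{u\le R\}$ by a positive constant that does not depend on $\lambda$, for all large $\lambda$. The tensor $\widehat{\operatorname{Ric}}$ does not depend on $\lambda$ either. So (3.2) holds on $\{u\le R\}$ for large $\lambda$.

*Matching.* Continue $\Psi(y)=e^{\lambda y^2}$ beyond $y=\sqrt R$ as a smooth convex function that is affine for large $y$. If $2\lambda R\ge1$, then $y\Psi'-\Psi\ge0$ at $y=\sqrt R$. The derivative of this expression is $y\Psi''\ge0$, so (3.3) holds for all $y\ge\sqrt R$. This defines $N$ and proves (3.2) everywhere.

*Completeness.* Since $N=O(\sqrt r)$, the optical metric is complete. Along a geodesic $\gamma=(t,x)$ of $\hat{\mathbf g}$, the quantity $E=N^2\dot t$ is constant, and
$$\hat g(\dot x,\dot x)=E^2N^{-2}+\hat{\mathbf g}(\dot\gamma,\dot\gamma).$$
As $\inf N>0$, both $\dot t$ and $|\dot x|_{\hat g}$ are bounded. Completeness of $\hat g$ now implies that $\gamma$ is complete. ∎

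### 3.2 Tilted slices

In the spacetime of Proposition 3.1, let
$$s:=t+h(u),\qquad h':=F/\Phi.$$
In the coordinates $(s,x)$ the metric becomes
$$\hat{\mathbf g}=-N^2ds^2+2NF\,ds\,du+g.$$
Thus the slice $\{s=0\}$ has induced metric $g$, and we identify it with $\Sigma$. The $s$-slicing has lapse $NW$ and shift 1-form $NF\,du$. Since the metric does not depend on $s$, the second fundamental form of $\Sigma$ is
$$\hat k=-\frac1{NW}\nabla(NF\,du)=-\frac FW\Bigl(\nabla^2u+\frac{\Phi'(u)}{\Phi(u)}\,du^2\Bigr).\tag{3.4}$$

**Proposition 3.2** (A slice that collapses faster than the data). *The constants $F$, $R$ and $\lambda$ can be chosen so that $(k-\hat k)^\perp>0$ on $\Sigma$.*

*Proof.* Set $A_F:=k+(F/W)\nabla^2u$, and note that $F/W=(F^{-2}+|\nabla u|^2)^{-1/2}$.

In the ends we have $|\nabla u|\to1$, $(\nabla^2u)^\perp\ge(n-2-o(1))/r$ and $k=o(1/r)$. So there is $R_1$ such that $A_F^\perp>0$ on $\{u\ge R_1\}$ for every $F\ge1$.

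Now consider the compact set $\{u\le R_1\}$. By (E2), there is $c>0$ such that, for all small $\eta>0$, we have $(\nabla^2u)^\perp\ge c$ wherever $|\nabla u|\le\eta$. Fix $\eta$ so small that also $c/(2\eta)>\max|k^\perp|$. For $F\ge1/\eta$ we then have $A_F^\perp>0$ wherever $|\nabla u|\le\eta$. On the part where $|\nabla u|\ge\eta$,
$$A_F^\perp(\nu)=k^\perp(\nu)+\frac{F|\nabla u|}{W}H[u]\longrightarrow\theta[u]>0$$
uniformly as $F\to\infty$. We can therefore fix $F$ so that $A_F^\perp(e)>0$ whenever $(du^2)^\perp(e)=0$.

With this $F$, choose $R\ge R_1$ as in Proposition 3.1. By (3.4),
$$(k-\hat k)^\perp=A_F^\perp+\frac FW\,\frac{\Phi'}{\Phi}\,(du^2)^\perp.$$
On $\{u\ge R\}$ this is positive because $\Phi'>0$. On $\{u\le R\}$ we have $\Phi'/\Phi=\lambda$, and (C) gives positivity for large $\lambda$. ∎

### 3.3 Adjusting the second fundamental form

**Lemma 3.3** (Gluing along a Cauchy hypersurface). *Let $(M,\hat{\mathbf g})$ be a development of $(\Sigma,g,\hat k)$ with positive Ricci curvature on causal vectors, and let $A$ be a symmetric 2-tensor on $\Sigma$ with $A^\perp>0$. Then there is a smooth metric $\mathbf g$ on $M$ such that:*

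1. *$\mathbf g$ induces the data $(g,\hat k+A)$ on $\Sigma$;*
2. *$\mathbf g$ has positive Ricci curvature on causal vectors along $\Sigma$ and on its future side;*
3. *$\mathbf g=\hat{\mathbf g}$ outside a prescribed neighborhood of $\Sigma$, and $\mathbf g$ is as close to $\hat{\mathbf g}$ as we wish in the fine $C^0$ topology.*

*Proof.* Near $\Sigma$, write the metric as $-d\tau^2+g_\tau$ and put $K=\frac12\partial_\tau g_\tau$. For $v=\partial_\tau+X$ with $X$ tangent to the slices, the Gauss, Codazzi and Riccati equations give
$$\mathbf{Ric}(v,v)=-\operatorname{tr}_{g_\tau}\partial_\tau K+(\partial_\tau K)(X,X)+\mathcal R.\tag{3.5}$$
Here $\mathcal R$ is a smooth function of $X$, of the spatial 2-jet of $g_\tau$, and of the spatial 1-jet of $K$.

We first add $\chi^2A$ to the second fundamental form, where $\chi\in C_c^\infty(\Sigma)$. For each small $\varepsilon>0$ we need a smooth function $z$, supported in $(-\varepsilon,\varepsilon)$, with $z(0)=0$, $z'(0)=1$ and $|z|\le\varepsilon$, such that at every $\tau\ge0$
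$$|z'|\le1,\qquad z''\le\varepsilon,\qquad\text{and either }|z'|\le\varepsilon\text{ or }z''\le-1/\varepsilon.\tag{3.6}$$

To construct it, take a bounded smooth function $\zeta$ with $\zeta(0)=0$, $\zeta'(0)=1$ and $\zeta''<0$ on $[0,1)$, which is constant on $[1,\infty)$. Take a cutoff $\omega$ supported in $(-\varepsilon,\varepsilon)$ and equal to $1$ near $0$. Set $z(\tau)=\delta\,\omega(\tau)\zeta(\tau/\delta)$. On the compact subset of $[0,1)$ where $\zeta'\ge\varepsilon$, the function $\zeta''$ is bounded above by a negative constant. On $[\delta,\infty)$, the function $z$ is $O(\delta)$ in $C^2$. Hence (3.6) holds when $\delta$ is small enough.

Replace $g_\tau$ by $\tilde g_\tau:=g_\tau+2z(\tau)\chi^2A$. Then
$$\tilde K=K+z'\chi^2A,\qquad \partial_\tau\tilde K=\partial_\tau K+z''\chi^2A.$$
The spatial 2-jet of the metric changes by $O(\varepsilon)$. The spatial 1-jet of $K$ changes by $O(|z'||\chi|)$.

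Consider $\operatorname{supp}\chi\times[0,\varepsilon]$, and let $|X|_{\tilde g_\tau}\le1$. By (3.5) and the positivity of the original Ricci curvature, there are $m,C>0$, independent of $\varepsilon$, such that
$$\widetilde{\mathbf{Ric}}(v,v)\ge m-C\varepsilon-C|z'||\chi|-z''\chi^2a,\qquad a:=\operatorname{tr}_{\tilde g_\tau}A-A(X,X).$$
The number $a$ is a convex combination of $\operatorname{tr}A$ and a value of $A^\perp$, both taken with respect to $\tilde g_\tau$. So for small $\varepsilon$ it lies in a fixed interval $[a_0,a_1]$ with $a_0>0$.

Where $|z'|\le\varepsilon$, the lower bound is at least $m-O(\varepsilon)$. Where $z''\le-1/\varepsilon$, it is at least
$$m-C\varepsilon-C|\chi|+\frac{a_0\chi^2}{\varepsilon}\ \ge\ m-C\varepsilon-\frac{C^2\varepsilon}{4a_0}.$$
Thus positivity is preserved on $\{\tau\ge0\}$ for small $\varepsilon$.

Finally, choose a locally finite family $\chi_i\in C_c^\infty(\Sigma)$ with $\sum_i\chi_i^2=1$, and perform these modifications one after another. Each step preserves the form $-d\tau^2+g_\tau$ and uses positivity only for $\tau\ge0$. If the successive parameters $\varepsilon_i$ are small enough, then the modifications are locally finite in $M$ and property 3 holds. Properties 1 and 2 hold by construction. ∎

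## 4 Singularity theorems and their converses

### 4.1 The Penrose theorem for trapped sets

**Proposition 4.1** (Completeness excludes trapped sets). *If there is a future null complete development satisfying the strict null energy condition, then $\Sigma$ contains no trapped set.*

*Proof.* Let $Z\subseteq\Sigma$ be nonempty and compact. The set $E=J^+(Z)\setminus I^+(Z)$ is a closed achronal topological hypersurface. It is noncompact, since otherwise the flow of a timelike vector field would map it onto the noncompact connected hypersurface $\Sigma$.

Each point of $E\setminus Z$ is reached from $Z$ by a null geodesic in $E$. Take a diverging sequence of such points and pass to a limit of the normalized initial velocities. By completeness we obtain a null geodesic $\gamma:[0,\infty)\to E$ with $\gamma(0)=p\in Z$ and $\dot\gamma(0)=T+\nu$, where $\nu\in T_p\Sigma$ is a unit vector.

Fix $\ell>0$ and let $q=\gamma(\ell)$. Since $\gamma$ is achronal and continues beyond $q$, no point of $\gamma([0,\ell))$ is conjugate to $q$. So the past light cone of $q$ is a smooth null hypersurface along $\gamma([0,\ell))$.

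Near $p$, this cone meets $\Sigma$ in a hypersurface $\{\phi=0\}$, where $\nabla\phi(p)=\nu$. Nearby points of $\Sigma$ with $\phi>0$ lie in $I^-(q)$. As $q\notin I^+(Z)$, the function $\phi$ touches $Z$ at $p$.

Let $\vartheta(t)$ be the expansion of the cone with respect to $\dot\gamma(t)$. Then $\vartheta(0)=\theta[\phi](p)$, and $\vartheta(t)=O((\ell-t)^{-1})$ as $t\to\ell$. With $w(t)=1-t/\ell$, the Raychaudhuri inequality gives
$$(w^2\vartheta)'\le 2ww'\vartheta-\frac{w^2\vartheta^2}{n-1}-w^2\,\mathbf{Ric}(\dot\gamma,\dot\gamma)\le\frac{n-1}{\ell^2}-w^2\,\mathbf{Ric}(\dot\gamma,\dot\gamma).$$
Integrating over $[0,\ell)$, we obtain
$$\theta[\phi](p)\ge\int_0^\ell w^2\,\mathbf{Ric}(\dot\gamma,\dot\gamma)\,dt-\frac{n-1}{\ell}.$$
The integral is positive and increases with $\ell$, so the right-hand side is positive for large $\ell$. Hence $Z$ is not trapped. ∎

### 4.2 The converse of the Penrose theorem

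**Proposition 4.2** (Complete developments). *If the data admit an untrapped exhaustion, then they have a development as in part 1 of Theorem 1.4.*

*Proof.* Take the static spacetime given by Propositions 3.1 and 3.2, with $\Sigma=\{s=0\}$, and write $g_o=N^{-2}\hat g$. By (3.1),
$$|d(h(u))|_{g_o}=\frac{F|\nabla u|}{W}\le c<1$$
for some constant $c$, because $|\nabla u|$ is bounded. Fix $\sigma>1$ with $\sigma c<1$.

Consider any metric whose future causal vectors $(\dot t,\dot x)$ satisfy
$$|\dot x|_{g_o}\le\sigma\dot t.\tag{4.1}$$
Since $g_o$ is complete, $t$ takes every real value along each inextendible causal curve. Moreover, $ds/dt\ge1-\sigma c>0$ along such a curve. Hence $s$ increases from $-\infty$ to $\infty$, and $\Sigma$ is a Cauchy hypersurface. This applies in particular to $\hat{\mathbf g}$.

Now apply Lemma 3.3 with $A=k-\hat k$. Choose the resulting metric $\mathbf g$ so that it satisfies (4.1) and equals $\hat{\mathbf g}$ outside a prescribed neighborhood of $\Sigma$ contained in $\{|s|<1\}$. Then $(\mathbb R\times\Sigma,\mathbf g)$ is a development of $(\Sigma,g,k)$ satisfying the strict strong energy condition.

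Every future inextendible causal geodesic of $\mathbf g$ eventually enters $\{s>1\}$ and stays there. In that region it is a future inextendible geodesic of the complete metric $\hat{\mathbf g}$. It is therefore future complete. ∎

*Proof of Theorem 1.4.* Part 1 follows from Propositions 2.4 and 4.2. Part 2 is Proposition 4.1. ∎

*Proof of Theorem 1.2.* Assume 1. By Proposition 2.2 there is no trapped set. Since the data are nonexpanding, there is no quasi-trapped set either, and Theorem 1.4 gives 3. Clearly 3 implies 2. Finally, 2 implies 1 by Proposition 4.1 and Example 2.1. ∎

*Proof of Theorem 1.5.* If there is no trapped set, apply Proposition 2.4 and then Proposition 3.1 with $F=0$. Completeness of the optical metric makes the $t$-slices Cauchy hypersurfaces. The opposite implication is Proposition 4.1. The statement for $n=3$ follows from Example 2.1 and Proposition 2.2.

For the last assertion, evaluate the Einstein tensor on $N^{-1}\partial_t+\sigma e$. The result is an affine function of $\sigma^2$. It equals half the scalar curvature of $g$ at $\sigma=0$ and is positive at $\sigma=1$. ∎

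**Example 4.3** (Collapsing dust). Let $\varrho\ge0$ be a smooth, radial, compactly supported density on $\mathbb R^3$ with $\varrho(0)>0$. Let $m(r)$ be the mass inside radius $r$, and put $\beta=\sqrt{2m/r}$. The Lemaître–Tolman–Bondi data of marginally bound dust are $g=\delta$ and $k=-\nabla(\beta\,dr)$.

The eigenvalues of $-k$ are $\beta'$, $\beta/r$ and $\beta/r$. Since $r\beta$ is increasing, these data are nonexpanding. The round spheres have $\theta^\pm=2(\pm1-\beta)/r$.

If $2m(r)<r$ for all $r>0$, then a suitable radial function is an untrapped exhaustion. Otherwise some sphere is weakly trapped. So a complete future satisfying the strict energy conditions exists exactly when $2m(r)<r$ for all $r>0$, although the evolution as dust is always singular.

**Remark 4.4** (Continuation of a given past). Suppose that the data in Proposition 4.2 arise on a Cauchy hypersurface of a given spacetime satisfying the null or the strong energy condition. Replace $J^+(\Sigma)$ by the future half of our development. In Gaussian coordinates the two metrics agree to first order along $\Sigma$. The result is therefore a future causally complete, piecewise smooth $C^{1,1}$ spacetime. It satisfies the same energy condition on both sides of $\Sigma$, and its Ricci tensor has no singular part along $\Sigma$.

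**Remark 4.5** (Finsler developments). The proof of Proposition 4.1 uses only basic causality theory, the loss of achronality after a conjugate point, and the Raychaudhuri inequality. All three hold in smooth Finsler spacetimes [16]. Condition 2 of Theorem 1.2 is therefore unchanged if we admit smooth Finsler developments that are Lorentzian near $\Sigma$.

### 4.3 The converse of the Gannon–Lee theorem

*Proof of Theorem 1.6.* Put $\Sigma=X\setminus\{\mathrm{pt}\}$, so that $\pi_1(\Sigma)=\pi_1(X)$. Necessity is the Gannon–Lee theorem [9, 13]; see [4] for higher dimensions. We recall the argument. If $\Sigma$ is not simply connected, its universal cover has at least two asymptotically flat ends. A large sphere in one of them has negative future null expansion towards its inner side, and that side is noncompact. Penrose's argument then gives a future incomplete null geodesic.

Conversely, let $X$ be simply connected. We need a Morse function $f$ on $X$ with a unique local maximum and no critical point of index $n-1$. For $n\ge5$ it exists by [15, Thm. 8.1], applied to $-f$. For $n=3$ it exists by the Poincaré conjecture. For $n=4$ it exists by the hypothesis on handles.

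Take the deleted point to be the maximum. Near it, $f=f_{\max}-|y|^2$ in suitable coordinates $y$. Use $x=y/|y|^2$ as coordinates on the end. Then $u:=(f_{\max}-f)^{-1/2}$ equals $r=|x|$ outside a compact set, and its critical points have index at most $n-2$.

Choose a metric $g_0$ that is Euclidean outside a compact set and for which, at each critical point, all eigenvalues of $\nabla^2u$ belong to $\{-1,n\}$. At least two of them equal $n$, so any $n-1$ of them have positive sum. Thus (E2) holds. Consequently $H[u]>0$ at all regular points outside some compact set $B$ that contains no critical point.

Set $g=e^{2\omega(u)}g_0$, where $\omega'\ge0$ and $\omega$ vanishes for large arguments. This preserves (E2), and the mean curvature of the level sets becomes
$$e^{-\omega}\bigl(H[u]+(n-1)\,\omega'(u)|\nabla u|\bigr),$$
where $H[u]$ and $|\nabla u|$ are computed with $g_0$. If $\omega'$ is large enough on $u(B)$, this is positive at every regular point. Then $u$ is an untrapped exhaustion of $(\Sigma,g,0)$, and Proposition 3.1 with $F=0$ gives the required spacetime. ∎

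**Remark 4.6** (Expanding data). For arbitrary data, the absence of trapped sets is not sufficient. Let $(\Sigma,g)$ have one end, be Euclidean for $r\ge1$, and fail to be simply connected. Set $k=C\xi g$, where $\xi\ge0$ has compact support and equals $1$ on $\{r\le2\}$. Let $Z$ be nonempty and compact.

If $Z$ meets $\{r\ge2\}$, then $r$ touches it, and $\theta[r]>0$ at the point of contact. Otherwise, fix $\rho>0$ below the injectivity radius of $g$ and choose a point $x$ at distance $\rho$ from $Z$. The function $\phi=-\operatorname{dist}(x,\cdot)$ touches $Z$ with $\theta[\phi]\ge(n-1)C-C_0$, where $C_0$ depends only on $g$ and $\rho$.

For large $C$ there is thus no trapped set. By the Gannon–Lee theorem, every development satisfying the null energy condition is nevertheless future null incomplete.
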